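# Rewriting, derivation type and automaticity for multihomogeneous monoids: all nine combinations, in optimal arity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cain, Gray and Malheiro realised all nine consistent combinations of four finiteness properties by homogeneous monoids. The properties are having a finite complete rewriting system, finite derivation type, automaticity and biautomaticity. For multihomogeneous monoids they left three combinations open. We realise all nine by multihomogeneous monoids that embed in groups and whose relations have any prescribed length n ≥ 3. We also realise all nine by quadratic monoids that embed in groups. Both bounds on the length are optimal.

## 1. Introduction

All presentations are finite. A monoid presentation is *homogeneous* if the two sides of each relation have the same length. It is *multihomogeneous* if they contain each letter equally often, and *n-ary* if all sides have length n. We use the same words for the monoids presented.

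A monoid is FCRS if it has a finite complete rewriting system over some finite generating set, and FDT if it has finite derivation type. FCRS implies FDT [10], and biautomatic implies automatic. So there are nine *consistent combinations* of these four properties and their negations.

### Previous results

Katsura and Kobayashi [5] constructed a homogeneous monoid that is FDT but not FCRS. Using this example among others, Cain, Gray and Malheiro [1] proved the following.

- All nine combinations occur among homogeneous monoids, and among n-ary homogeneous monoids. Their construction gives n ≥ 4.
- Six combinations occur among two-generator n-ary multihomogeneous monoids, for large n.

They asked whether a multihomogeneous monoid can be FDT but not FCRS [1, Question 5.4], and left the three corresponding combinations open. I know of no later progress on these cases.

Seven of their nine homogeneous examples contain a factor defined by visibly non-cancellative relations, such as cab = cbb. Among general cancellative monoids, automaticity was separated from biautomaticity by Hoffmann; see [9, Remark 9].

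### New results

**Theorem A.** *Each of the nine consistent combinations is realised by each of the following.*

1. *For every n ≥ 3, an n-ary multihomogeneous monoid that embeds in a group. If the combination includes FDT, the presentation can be taken aspherical, that is, with empty homotopy base.*
2. *A 2-ary homogeneous monoid that embeds in a group.*
3. *For every sufficiently large n, a two-generator n-ary multihomogeneous monoid.*

Part 1 answers the question of [1] and settles its three open cases. The arities in parts 1 and 2 cannot be lowered. Indeed, 1-ary homogeneous monoids are free and 2-ary multihomogeneous monoids are trace monoids, and all of these are FCRS and biautomatic (Lemma 2.2). The monoids in part 3 are not claimed to be cancellative.

The open cases come from one family. For a finite simple graph Γ with vertex set V, put

$$K(\Gamma)=\langle\, V,x,y,g \mid xyb=byx\ \ (b\in V),\quad bgc=cgb\ \ (\{b,c\}\text{ an edge})\,\rangle .$$

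Let α(Γ) be the largest size of an independent set of vertices.

**Theorem B.** *The monoid K(Γ) is biautomatic and embeds in a group. If Γ is a triangle, K(Γ) is not FDT. If Γ is triangle-free, the presentation is aspherical, and K(Γ) can be FCRS only if |V| ≤ 18α(Γ).*

The idea of a letter that travels along a track and reacts at both ends comes from [5]. Here the track has period greater than one, so a rewriting system could transmit information through the way it cuts the track into generators. Section 4 overcomes this by a counting argument. The use of free products, reversal and codes to combine examples follows [1].

## 2. Tools

In this section presentations are homogeneous, with relation sides of length at least 2. We write ≡ for equality of words in the monoid. A presentation is *complete* if its own relations can be oriented to form a complete rewriting system.

### Squier complexes

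A *move* is one application of a relation. The *Squier complex* has words as vertices, moves as edges, and a square for each pair of moves on disjoint factors of a word. The presentation is *aspherical* if every component is simply connected. It is FDT if there are finitely many loops γ such that filling all translates sγt, for words s and t, makes every component simply connected. FDT does not depend on the finite presentation [10].

**Lemma 2.1.** *Suppose the edges of a component are oriented without directed cycles. Suppose also that any two edges leaving a vertex span a square whose opposite sides have parallel orientations. Then the component is simply connected and has a unique sink. In particular, a terminating system whose left-hand sides do not overlap is complete and aspherical.*

*Proof.* Noetherian induction, using the squares, shows that all maximal directed paths from a given vertex have the same endpoint and are homotopic. Hence there is one sink. Each edge is homotopic to a directed path to the sink followed by the reverse of another such path, so every loop is null-homotopic. ∎

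### Automatic structures

For L ⊆ A\* and a ∈ A ∪ {ε}, the *right multiplier* is {(u,v) ∈ L² : ua ≡ v}, and the *left multiplier* is {(u,v) ∈ L² : au ≡ v}. We use the following consequence of [1, Propositions 2.5 and 2.6].

> A homogeneous monoid ⟨A | R⟩ is automatic if and only if some regular language L ⊆ A\* maps onto it and has rational right multipliers. It is biautomatic if and only if some such L also has rational left multipliers.

If L contains exactly one word for each element, we call it a *right structure* or a *two-sided structure*, respectively. We use the standard closure properties of rational relations. We also use the fact that a length-preserving rational relation is recognised by a letter-to-letter transducer [1, Proposition 2.5].

### Trace monoids

The next lemma is classical. We include the arguments for completeness.

**Lemma 2.2.** *The trace monoid M(Γ) = ⟨V | bc = cb for each edge {b,c}⟩ is FCRS and has a two-sided structure. If Γ is triangle-free, its presentation is aspherical.*

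*Proof.* Call two letters *dependent* if they are equal or non-adjacent. Each element has a unique Foata normal form C₁⋯C_s [2]. Here the C_i are nonempty cliques, and each letter of C_{i+1} depends on some letter of C_i. Spelling each clique in a fixed order gives a regular language with one word per element.

Right multiplication by b inserts b into the clique following the last one that contains a letter dependent on b. If there is no such letter, b goes into the first clique. A new clique is created if necessary.

For left multiplication, put D₀ = {b}, and let D_i consist of the letters of C_i that depend on a letter of D_{i−1}. The new cliques are D_{i−1} ∪ (C_i ∖ D_i) for i ≤ s, followed by D_s if it is nonempty. Both multiplications are therefore rational.

For FCRS, use nonempty cliques as generators. In a product CD, move into C any letter of D that depends on no letter of C, and delete D if it becomes empty. This process terminates, and its irreducible words are the Foata normal forms.

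Finally, fix a word w, and orient the moves in its component so that they reduce the number of inversions relative to w. Two overlapping moves leaving one vertex would give three pairwise inverted occurrences. Dependent letters never change order, so these three letters would form a triangle. If Γ has no triangle, Lemma 2.1 applies. ∎

### Three constructions

**Lemma 2.3 (free products).** *Each of the following passes from two presentations to their free product: completeness, asphericity, having a right structure, having a two-sided structure, and embedding in a group.*

*Proof.* Split a word into maximal factors over the two alphabets. Moves act on these factors independently. This gives completeness. It also shows that each component is the 2-skeleton of a product of components, which gives asphericity.

For structures, require each maximal factor to lie in the given language. Multiplication then affects only the first or last factor. Embeddings in groups G₁ and G₂ give an embedding in G₁ ∗ G₂, because nonempty words represent non-identity elements. ∎

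Call a homomorphism φ: A\* → B\* *overlap-free* if the codewords φ(a) are distinct and nonempty, and any two different occurrences of codewords in a word over B are disjoint. One example is *splitting* a letter a into two new letters a′a″ while fixing all other letters.

**Lemma 2.4 (substitution).** *Let P = ⟨A | R⟩ be multihomogeneous, let φ be overlap-free, and let Q = ⟨B | φ(R)⟩.*

1. *The map φ sends each component of the Squier complex of P isomorphically onto a component for Q.*
2. *Asphericity, and having a right or a two-sided structure, pass from P to Q.*
3. *If P is complete, then Q is FCRS.*
4. *If φ is a splitting and P embeds in a group, then so does Q.*

*Proof.* Regard A and B as disjoint. Contracting every occurrence of a codeword φ(a) to a identifies B\* with the set Ω of words over A ⊔ B that contain no codeword. The Squier complex of Q becomes the part of the complex of P ∗ B\* spanned by Ω, which is a union of components. This proves (1) and the claim about asphericity.

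Given a structure L for P, take the words of Ω whose maximal A-factors lie in L. To multiply by a letter of B, append it. If this completes a codeword φ(a), delete that codeword and apply the multiplier for a to the adjacent, possibly empty, A-factor. This operation is rational on either side on which L has rational multipliers, and it stays rational after expanding by φ. This proves (2).

For (3), add the rules φ(a) → a to R. The resulting system presents the same monoid. It terminates, because the new rules reduce the number of B-letters. Each element has exactly one irreducible word.

For (4), let P embed in G. Map Q to G ∗ ⟨z⟩ by a′ ↦ az and a″ ↦ z⁻¹, fixing the other letters. After contracting each a′a″ to a, a word has the form w₀e₁w₁⋯e_s w_s with w_i ∈ A\* and e_i ∈ {a′,a″}. In its image, a letter z and a letter z⁻¹ are always separated by a nonempty word over A, so they do not cancel. The normal form in G ∗ ⟨z⟩ therefore determines the e_i and the elements represented by the w_i. ∎

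Now let M = ⟨B | S⟩ be 3-ary, with the two sides of each relation beginning with different letters. Its *even part* M^ev is the submonoid of elements of even length. It has a 2-ary presentation on the alphabet B², with relations βu = βv and uβ = vβ for β ∈ B and (u,v) ∈ S.

**Lemma 2.5 (even part).** *Completeness, having a right or a two-sided structure, and embedding in a group pass from M to M^ev. If the presentation of M is aspherical, then M^ev is FDT.*

*Proof.* Cut a word of even length into blocks of two letters. Each factor of length three lies in exactly one pair of consecutive blocks. So the Squier complex of M^ev has the same vertices and edges as the even-length part of the complex of M. This gives completeness.

The only missing squares come from two moves within three consecutive blocks. Their boundaries are translates of finitely many loops, which gives FDT. For structures, restrict to words of even length and compose multipliers. Embeddability is clear. ∎

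We will prove the negative properties for all these constructions at once, using the following notion.

**Definition.** A *host* of a presentation P = ⟨A | R⟩ is a monoid of one of two kinds.

- It is a homogeneous monoid ⟨B | S⟩, equipped with an injective homomorphism φ: A\* → B\* that maps each component for P isomorphically onto a component for ⟨B | S⟩.
- It is the even part of such a monoid, where P is 3-ary, ⟨B | S⟩ is as in Lemma 2.5, and φ sends letters to letters.

In both cases the elements of the host are classes of words over B, and they include the class of φ(w) whenever |w| is even.

## 3. The monoids K(Γ)

Call the letters of V ∪ {x} *particles*, and call g and y *gates*. A word is *alternating* if its particles and gates alternate. Every word splits uniquely into maximal alternating factors, and moves act on these factors independently. We call the two kinds of moves *y-moves* and *g-moves*.

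For an alternating word we define:

- its *shape*, obtained by replacing each particle by •;
- its *compartments*, the pieces obtained by cutting at the letters g;
- its *skeleton*, obtained by deleting x and y;
- its *blocks*, the words b₁⋯b_s arising from the maximal factors b₁gb₂⋯gb_s of the skeleton, with b_i ∈ V.

Within a compartment, y-moves shuffle the letters x arbitrarily among the vertex letters, whose order is preserved. In particular, any move bgc ↔ cgb of the skeleton can be carried out in the word, by first bringing b and c next to that g. This gives:

> (∗) Two alternating words are equivalent if and only if they have the same shape and their skeletons are related by g-moves. On a skeleton, g-moves act on each block as the relations of M(Γ).

**Proposition 3.1.** *K(Γ) embeds in a group.*

*Proof.* The monoid M(Γ) embeds in the right-angled Artin group G(Γ) [8]. Write F for a free group, and define a homomorphism

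$$\psi:K(\Gamma)\to G_0=F(\bullet,g,y)\times\bigl(G(\Gamma)*\langle g\rangle\bigr).$$

Its first coordinate replaces particles by •. Its second is given by b ↦ bg⁻¹ for b ∈ V, by g ↦ g, and by x, y ↦ 1.

Consider an alternating word with blocks w₁,…,w_s, where s ≥ 1. Its second coordinate is

$$g^{e_0}w_1g^{e_1-1}w_2\cdots w_sg^{e_s-1},$$

where the e_i count the letters g before, between and after the blocks. Here e_i ≠ 1 for 0 < i < s, by maximality of the blocks. A word with no blocks is determined by its shape. By (∗), ψ separates inequivalent alternating words. It also sends no nonempty word to 1.

Now map K(Γ) to G₀ ∗ ⟨z⟩, sending each particle p to ψ(p)z and each gate γ to z⁻¹ψ(γ). This respects the relations. A word with maximal alternating factors u₁,…,u_t maps to

$$z^{\delta}\psi(u_1)z^{\pm1}\psi(u_2)\cdots z^{\pm1}\psi(u_t)z^{\delta'},\qquad \delta\in\{0,-1\},\ \delta'\in\{0,1\}.$$

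This expression is reduced, so it determines each ψ(u_i). Hence the map is injective. ∎

**Proposition 3.2.** *K(Γ) has a two-sided structure.*

*Proof.* Let L_Γ be a two-sided structure for M(Γ). Let L consist of the words that have no factor xyb with b ∈ V, and in which every block of every maximal alternating factor lies in L_Γ.

Two consecutive vertex letters belong to the same block exactly when the factor from one to the other is alternating and contains exactly one g. So a finite automaton can locate the blocks, and L is regular. By (∗), L contains exactly one word for each element.

Let w ∈ L. Attaching a gate at either end, or x on the right, gives a word of L. Attaching x on the left requires only the replacement of a maximal prefix

$$x(yb_1)\cdots(yb_j)\ \longmapsto\ (b_1y)\cdots(b_jy)x,$$

which is rational.

To attach b ∈ V on the right, first replace the maximal suffix (xy)^j b by b(yx)^j. Then normalise the last block. To attach b on the left, it is enough to normalise the first block.

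In each case the block lies in L_Γ b or in b L_Γ. Its normalisation is a length-preserving rational relation, so it is performed by a letter-to-letter transducer. Run that transducer on the letters of the block and copy all other letters. Thus all multipliers are rational. ∎

**Proposition 3.3.** *If Γ is triangle-free, the presentation of K(Γ) is aspherical.*

*Proof.* It is enough to treat the component X of an alternating word. Let Y be the component of its skeleton in the Squier complex of the relations bgc = cgb. Then Y is the 2-skeleton of a product of components for M(Γ), one for each block. By Lemma 2.2 it is simply connected. Paths in X project to paths in Y by omitting y-moves. We need three facts.

1. The words of X with a given skeleton, together with their y-moves and squares, form a simply connected *fibre*. This follows from Lemma 2.1, because the rules xyb → byx terminate and do not overlap.
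2. Every edge bgc ↔ cgb of Y lifts to X. Any two lifts differ by y-moves disjoint from the factor bgc, so they are joined by a strip of squares.
3. Every square of Y lifts to X. Its two moves involve four different occurrences of vertex letters, and these can be brought to the required ends of their compartments simultaneously.

By (1) and (2), a path in Y lifts to a path between any prescribed points of its end fibres, uniquely up to homotopy. Inserting a backtrack or, by (3), the boundary of a square does not change this homotopy class. Since Y is simply connected, every loop in X is homotopic to a loop in a fibre, and hence is null-homotopic. ∎

For u, b, v ∈ V and i, j ≥ 0, define the word of even length

$$W(u,b,v;i,j)=g\,u\,g\,(xy)^i\,b\,(yx)^j\,g\,v .$$

The moves available at this word are exactly the following.

- **(W1)** Change i and j by one, keeping i + j fixed.
- **(W2)** If i = 0 and u is adjacent to b, exchange u and b.
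- **(W3)** If j = 0 and b is adjacent to v, exchange b and v.

**Proposition 3.4.** *If Γ is a triangle, no host of K(Γ) is FDT.*

*Proof.* Fix N ≥ 1. The words W(u,b,v;i,j) with {u,b,v} = V and i + j = N form a component. Each admits exactly two moves, and both involve the middle letter b. So this component is a circle with no squares, and so is its image in the host.

One edge of the image changes a letter within bounded distance of the start of the word. Another changes a letter within bounded distance of the end. These bounds do not depend on N.

Given finitely many loops, each of their translates changes letters only within a window of bounded length. For large N, every translate lying in the circle therefore misses an edge and is null-homotopic there. Filling the translates leaves the circle essential. ∎

## 4. An obstruction to finite complete rewriting systems

**Proposition 4.1.** *Let Γ be triangle-free, let M be a host of K(Γ), and put ℓ = |φ(xy)|. If M is FCRS, then*

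$$|V|\le 2(\ell+1)^2\,\alpha(\Gamma).$$

Fix a finite complete rewriting system for M over an arbitrary finite generating set C, and let L ⊆ C\* be its set of irreducible words. No letter occurring in L represents 1, because the empty word is irreducible. Choose for each such letter a nonempty word over B that represents it. This defines a *spelling* map σ: L → B\*, which is injective.

Call the words of σ(L) *normal*. Each element of M has exactly one normal word. Let χ be the indicator function of the set of normal words.

**Lemma 4.2.** *Let τ ∈ B\* be nonempty. There are integers N₀ and ν ≤ |τ|, positive integers d₁,…,d_ν, and finite multisets I_m(s), O_m(s) in ℤ/d_m for each s ∈ B\*, such that*

$$\chi(s\tau^Nt)=\sum_{m=1}^{\nu}\#\{(e,f)\in I_m(s)\times O_m(t): e+f= N\text{ in }\mathbb Z/d_m\}$$

*for all s, t ∈ B\* and all N ≥ N₀.*

*Proof.* **An automaton.** Let r ≥ 1 bound the lengths of the left-hand sides of the rules. We build an automaton that reads a word over B and guesses a word of L that spells it.

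It has one initial state, and states (h,p). Here h ∈ L records the last r letters guessed, or all of them if there are fewer, including the current letter. The number p ≥ 1 records how many symbols of the current letter's spelling have been read. A state is final if it is initial or the current letter has been read completely. From a final state the automaton may begin any letter c with hc ∈ L, where h is empty at the initial state.

Accepting paths correspond bijectively to words of L, and every state lies on an accepting path. Since σ is injective, there is at most one path with a given label between two given states.

**Cycles.** Form a digraph Δ on the states, with an edge for each path labelled τ. It has at most one walk of a given length between two given vertices.

No walk Π, even of length zero, joins two different simple cycles Z and Z′ of Δ. Otherwise, if their lengths are d and d′, the walks Z^{d′}Π and Π(Z′)^d would be different walks with the same length and endpoints. So the cycles are disjoint, a walk meets at most one of them, and a walk cannot leave a cycle and return to it.

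There are at most |τ| cycles. To see this, take a cycle of length d. The corresponding closed path in the automaton passes through a final state. Say it does so after the proper prefix τ₁ of some copy of τ = τ₁τ₂. Starting there, the closed path guesses a word z ∈ C⁺ whose powers all lie in L, and σ(z) = (τ₂τ₁)^d.

Suppose a second cycle, of length d′, gives the same τ₁ and a word z′. Injectivity of σ gives z^{d′} = (z′)^d. The two final states record the last r letters of a high power of this word, so they coincide. An edge of Δ then joins the two cycles, so they are equal. Thus τ₁ determines the cycle, which proves the bound.

**Counting.** Identify the m-th cycle with ℤ/d_m, with edges o → o + 1. The value χ(sτ^N t) is the number of walks of length N from a state reachable by reading s to a state from which t is accepted. Let N₀ be twice the number of states. For N ≥ N₀, such a walk splits uniquely into an *entry* ending at its first vertex on a cycle, a stretch along that cycle, and an *exit* starting at its last vertex on that cycle. Entries and exits are shorter than the number of states.

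Put a − o into I_m(s) for each entry of length a ending at the vertex o of the m-th cycle. Put a′ + o′ into O_m(t) for each exit of length a′ starting at its vertex o′. An entry and an exit extend to a walk of length N exactly when N = (a − o) + (a′ + o′) in ℤ/d_m, and the extension is then unique. ∎

*Proof of Proposition 4.1.* Identify the words W(u,b,v;i,j) with their images under φ, and write α = α(Γ). Apply Lemma 4.2 to φ(xy) and to φ(yx), marking the data for the latter with primes. Take N₀ valid for both. Let D be a positive common multiple of all the moduli, and put J = N₀ + D.

**Step 1: in a normal word, b is near one end.** Suppose W(u,b,v;i,j) is normal with i, j ≥ J. Two applications of Lemma 4.2 show that W(u,b,v;i+D,j−D) is also normal. These words are distinct and, by (W1), equivalent. This is impossible.

So for N = i + j ≥ 2J, a normal word W(u,b,v;i,j) is either *right* (j < J) or *left* (i < J), and not both.

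Put E_m(u) = I_m(φ(gug)). Let P_m(b,v) be the multiset union, over 0 ≤ j < J, of the translates j + O_m(φ(b(yx)^j gv)). For N ≥ 2J, the number of right normal words W(u,b,v;i,j) with i + j = N is

$$R_N(u,b,v)=\sum_m\#\{(e,p)\in E_m(u)\times P_m(b,v): e+p=N\text{ in }\mathbb Z/d_m\}.$$

All these words are equivalent, so R_N(u,b,v) ≤ 1. Averaging over D consecutive values of N gives the density

$$\rho(u,b,v)=\sum_m \frac{|E_m(u)|\,|P_m(b,v)|}{d_m}\in[0,1]. \tag{1}$$

Symmetrically, left normal words have density

$$\lambda(u,b,v)=\sum_m \frac{|P'_m(u,b)|\,|E'_m(v)|}{d'_m}\in[0,1]. \tag{2}$$

Here E′_m(v) = O′_m(φ(gv)), and P′_m(u,b) is the multiset union of the translates i + I′_m(φ(gug(xy)^i b)) for 0 ≤ i < J. Each sum has at most ℓ terms.

If b is adjacent to neither u nor v, only (W1) applies. The words W(u,b,v;i,j) with i + j = N then form a whole equivalence class, which contains exactly one normal word. Hence

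$$\rho(u,b,v)+\lambda(u,b,v)=1\qquad\text{if $b$ is adjacent to neither $u$ nor $v$.}\tag{3}$$

The cases u = b and v = b are allowed.

**Step 2: for all u, v ∈ V,**

$$\sum_{b\in V}\rho(b,b,v)\le\ell\alpha,\qquad \sum_{b\in V}\lambda(u,b,b)\le\ell\alpha. \tag{4}$$

Fix v and m, and let

$$S_b=\{p-e: e\in E_m(b),\ p\in P_m(b,v)\}\subseteq\mathbb Z/d_m .$$

Suppose p − e = p′ − e′, where (e,p) comes from the vertex b and (e′,p′) from the vertex c. Choose N ≥ 2J with N = e′ + p = e + p′ in ℤ/d_m.

If b = c, the bound R_N(b,b,v) ≤ 1 forces the two pairs to coincide as members of the multisets. Therefore |S_b| = |E_m(b)| |P_m(b,v)|.

If b and c are adjacent, we get R_N(c,b,v) ≥ 1 and R_N(b,c,v) ≥ 1. This gives two distinct normal words that are equivalent by (W1) and (W2), which is impossible.

So adjacent vertices have disjoint sets S_b. Each residue therefore lies in at most α of these sets, and Σ_b |S_b| ≤ αd_m. Dividing by d_m and summing over m gives the first inequality in (4). The second follows in the same way from (W3).

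**Step 3: a few reference vertices suffice.** By (2), for fixed u and b the number 1 − λ(u,b,v) is a linear function of the vector

$$\beta(v)=(1,|E'_1(v)|,|E'_2(v)|,\dots),$$

which has at most ℓ + 1 coordinates. Among the bases of the span of these vectors that consist of vectors β(v), choose one of maximal volume, as in Auerbach's lemma. Let V₁ be the corresponding set of at most ℓ + 1 vertices.

By Cramer's rule, every β(v) is a combination of this basis with coefficients in [−1,1]. Since 1 − λ is nonnegative, for all u, b, v we get

$$1-\lambda(u,b,v)\le\sum_{v'\in V_1}\bigl(1-\lambda(u,b,v')\bigr).$$

In the same way, (1) gives a set V₂ of at most ℓ + 1 vertices with

$$1-\rho(u,b,v)\le\sum_{u'\in V_2}\bigl(1-\rho(u',b,v)\bigr).$$

**Step 4: conclusion.** Suppose b has no neighbour in V₁ ∪ V₂. By (3) and Step 3,

$$1=\bigl(1-\lambda(b,b,b)\bigr)+\bigl(1-\rho(b,b,b)\bigr)\le\sum_{v\in V_1}\rho(b,b,v)+\sum_{u\in V_2}\lambda(u,b,b).$$

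Neighbourhoods in a triangle-free graph are independent sets. So at most 2(ℓ+1)α vertices have a neighbour in V₁ ∪ V₂. Summing over the other vertices and using (4) gives

$$|V|-2(\ell+1)\alpha\le 2(\ell+1)\ell\alpha ,$$

which is the required inequality. ∎

Propositions 3.1–3.4, together with Proposition 4.1 for ℓ = 2, prove Theorem B.

## 5. Monoids that are automatic on only one side

Fix n ≥ 3 and put q = n − 1. We use two kinds of letters.

- The *tape letters* are k and a_{r,i}, for r ∈ ℤ/q and i ∈ {0,1}. We call r the *index* and i the *colour*.
- The *heads* are c₀, c₁ and h_r, for r ∈ ℤ/q.

A *run* is a word in the letters a_{r,i} whose indices increase by 1 at each step. Its colours are arbitrary. Let S_{r,i} be the run of length q − 1 that starts at index r + 1 and has all colours i. Let T_i be the run of length q that starts at index 0 and has all colours i.

Define H_n by the following rules, for all r and i:

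$$\begin{aligned}
&\text{(H1)} & h_r\,w&\to w\,h_r \qquad (w\text{ a run of length } q \text{ starting at index } r),\\
&\text{(H2)} & c_i\,h_r\,S_{r,i}&\to S_{r,i}\,h_r\,c_i,\\
&\text{(H3)} & c_i\,T_{1-i}&\to T_{1-i}\,c_i,\\
&\text{(H4)} & c_0\,c_1\,k^{q-1}&\to c_1\,k^{q-1}\,c_0 .
\end{aligned}$$

This presentation is n-ary and multihomogeneous.

A *redex* is an occurrence of a left-hand side. Call an occurrence of a head *passable* if it is h_r followed by a letter of index r + 1, or c₁ followed by k. Every redex starts with a head that is not passable and ends with a tape letter. Any other head in it is in second position and is passable.

**Proposition 5.1.** *The presentation of H_n is complete and aspherical, and its irreducible words form a right structure.*

*Proof.* Each rule reduces the number of pairs consisting of a head and a tape letter to its right. By the preceding paragraph, distinct redexes cannot overlap. Lemma 2.1 gives completeness and asphericity.

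Let w be irreducible and let a be a letter. We show that wa is reduced in one sweep from right to left. We claim that after each step the word has the form

$$w_1\,e\,\eta\,w_2,$$

where eη is the right-hand side just produced, η is a head, w₁ is a prefix of w, the word ηw₂ is irreducible, and η is not passable. This holds after the first step, with w₂ empty.

The next redex cannot contain η or lie in w₂. Since |e| = q and w₁ is irreducible, it starts in w₁ and ends in e. Rewriting it gives

$$w_1'\,e'\,\eta'\,f\,\eta\,w_2,$$

where f is a proper suffix of e. A redex starting in η′f would contain η in a position other than the first, which is impossible. So η′fηw₂ is irreducible.

It remains to check that η′ is not passable. This is clear if η′ = c₀ or if a head follows η′. Otherwise, the last letter of the redex and the first letter of f are consecutive tape letters of e. They are therefore both k, or consecutive letters of a run. If η′ = h_r, the redex ends at index r − 1, so f starts at index r ≠ r + 1. If η′ = c₁, the redex does not end in k, so f does not start with k. This proves the claim.

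A transducer reading from right to left performs this sweep while storing only e and the next q letters of w₁. So the right multipliers are rational. ∎

To embed H_n in a group, we adjoin the heads one at a time. Let Σ be the tape alphabet, and view Σ\* inside the free group F(Σ).

**Lemma 5.2.** *Let M be a submonoid of a group G, and let π: G → F(Σ) be a homomorphism with π(M) ⊆ Σ\*. Suppose that finitely many elements u_j, v_j ∈ M satisfy:*

1. *π(u_j) = π(v_j) = w_j ≠ 1;*
2. *π is injective on the subgroup U generated by the u_j, and on the subgroup generated by the v_j;*
3. *every word of Σ\* in the subgroup generated by the w_j is a product of the w_j.*

*Then M′ = ⟨M, c | cu_j = v_j c⟩ embeds in the HNN extension G′ = ⟨G, c | cu_j c⁻¹ = v_j⟩. Moreover, π extends to G′ by π(c) = 1.*

*Proof.* By (1) and (2), the assignment u_j ↦ v_j extends to an isomorphism of subgroups. So G′ is an HNN extension, and π extends as stated.

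Every element of M′ can be written as m₀cm₁⋯cm_s with m_i ∈ M, where no m_i with i ≥ 1 lies in any u_jM. Indeed, replacing cu_j by v_jc reduces Σ_i i·|π(m_i)|.

Suppose two such expressions, with entries m_i and m′_i, are equal in G′. The exponent sum of c shows that they have the same s. If s = 0, they coincide. If s ≥ 1, Britton's lemma [6, Chapter IV] gives m_s(m′_s)⁻¹ ∈ U.

The words π(m_s) and π(m′_s) are suffixes of the same positive word. After exchanging the expressions if necessary, π(m_s(m′_s)⁻¹) is therefore positive. By (2) and (3), m_s(m′_s)⁻¹ is a product of the u_j. The condition on m_s forces this product to be empty, so m_s = m′_s. Cancel cm_s and use induction on s. ∎

**Proposition 5.3.** *H_n embeds in a group.*

*Proof.* Start with Σ\* ⊆ F(Σ) and π the identity. Apply Lemma 5.2 to adjoin h₀,…,h_{q−1}, then c₁, then c₀. Each head is adjoined together with the rules whose left-hand sides begin with it.

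To check the hypotheses we use folded graphs [11]. A Σ-labelled digraph is *folded* if no two edges with the same label have the same source or the same target. Its fundamental group then injects into F(Σ), and every reduced word in the image labels a closed path at the base point.

For h_r, the elements u_j = v_j = w_j are the runs of length q starting at r. They lie in F(Σ), so (1) and (2) hold. Take the folded graph on ℤ/q with two edges s → s + 1, labelled a_{s,0} and a_{s,1}, for each s. Its positive closed paths at r spell exactly the products of the w_j. This gives (3).

For c_i, the words w_j are the S_{r,i} for r ∈ ℤ/q, the word T_{1−i}, and also k^{q−1} if i = 0. Condition (1) is clear. These words have distinct first letters and distinct last letters, so the wedge of circles spelling them is folded. This gives (3). It also shows that the w_j form a free basis of the subgroup they generate, which gives (2). ∎

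**Proposition 5.4.** *No host of H_n is the image of a regular language with rational left multipliers. Consequently, no host of H_n is biautomatic, and no host of the reversed presentation H_n^rev is automatic.*

*Proof.* Taking products in the order r = q−1, q−2, …, 0, put

$$D_i=\prod_r h_rS_{r,i},\qquad \widehat D_i=\prod_r S_{r,i}h_r,\qquad U_i=\prod_r S_{r,i}=T_i^{\,q-1}.$$

Rules (H2) and (H3) give

$$c_iD_i\equiv\widehat D_ic_i,\qquad c_iU_{1-i}\equiv U_{1-i}c_i .$$

In the word $\widehat D_iU_j$, each h_r stands before a letter of index r. Moving each head by q − 1 applications of (H1), beginning with the rightmost, gives

$$\widehat D_iU_j\equiv U_i\widehat D_j.\tag{5}$$

For m, m′, p, p′ ≥ 1 consider

$$u=D_0^{\,m}U_1^{\,m'}c_1k^{q-1},\qquad v=U_0^{\,p}D_1^{\,p'}k^{q-1}c_0 .$$

Neither word contains a side of any relation:

- Each h_r is followed by a letter of index r + 1 and preceded, if at all, by a letter of index r. This excludes (H1).
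- No two heads are adjacent, which excludes (H2).
- The only c-head is either c₁ between a letter of colour 1 and k, or a final c₀ after k. This excludes (H3) and (H4).

So u and v are the only words in their classes. On the other hand,

$$c_0u\equiv\widehat D_0^{\,m}U_1^{\,m'}c_1k^{q-1}c_0,\qquad c_1v\equiv U_0^{\,p}\widehat D_1^{\,p'}c_1k^{q-1}c_0 .$$

If kc₀u ≡ kc₁v, counting the letters of each colour and the letters h_r gives m = p, m′ = p′ and m = p′. Conversely, these equalities imply kc₀u ≡ kc₁v, by (5). Hence

$$kc_0u\equiv kc_1v\iff m=m'=p=p'.\tag{6}$$

When n = 3, the words kc₀, kc₁, u and v have even length. So in all cases their images under φ represent elements of the host.

Suppose that a regular language L maps onto the host and has rational left multipliers. Regard it as a language over B. By composition and inversion, the relation

$$\{(s,t)\in L^2:\ \varphi(kc_0)s\equiv\varphi(kc_1)t\}$$

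is rational. The language L contains every φ(u) and φ(v), since these words are alone in their classes.

Pull the relation back by φ, restrict it to the two regular sets of words u and v above, and project to the first coordinate. By (6), the resulting regular language is {D₀^m U₁^m c₁k^{q−1} : m ≥ 1}. This contradicts the pumping lemma.

Finally, reversal turns a host of H_n^rev into a host of H_n and exchanges right and left multipliers. ∎

## 6. Proof of Theorem A

By a theorem of Erdős [3], for every sufficiently large m there is a triangle-free graph Γ_m on m vertices with independence number O(√m log m). We need only

$$m/\alpha(\Gamma_m)\ge m^{1/3}\qquad\text{for large } m.\tag{7}$$

Consider the nine multihomogeneous presentations P = K(Γ) ∗ Y, with Γ and Y chosen independently from these tables.

| Γ | Intended property |
|---|---|
| one vertex | FCRS |
| Γ_m | FDT, not FCRS |
| a triangle | not FDT |

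| Y | Intended property |
|---|---|
| the trivial monoid | biautomatic |
| H_n | automatic, not biautomatic |
| H_n^rev | not automatic |

For a one-vertex graph, K(Γ) is complete, with the single rule xyb → byx. Reversal preserves completeness, asphericity and embeddability in a group. So Lemma 2.3 and Sections 3 and 5 show that:

- P always embeds in a group;
- P is complete if Γ has one vertex, and aspherical if Γ is triangle-free;
- P has a two-sided structure if Y is trivial, and a right structure if Y = H_n.

We now modify P in three ways. Each modification is a host of both K(Γ) and Y. It has the intended positive properties by Lemma 2.4 or Lemma 2.5. It has the intended negative properties by Propositions 3.4, 4.1 and 5.4. By (7), Proposition 4.1 excludes FCRS for Γ_m provided that

$$m^{1/3}>2(\ell+1)^2,\qquad \ell=|\varphi(xy)|.\tag{8}$$

**Part 1.** By successive splittings, replace g by a word g₁⋯g_{n−2} of new letters, and y by a word y₁⋯y_{n−2} of new letters. Leave all other letters unchanged. The result is n-ary and multihomogeneous. By Lemma 2.4 it embeds in a group, and it is aspherical when Γ is triangle-free. Here ℓ = n − 1, so (8) holds for large m.

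**Part 2.** Take n = 3 and pass to the even part of P. The two sides of every relation of P begin with different letters, so Lemma 2.5 applies. The result is 2-ary and embeds in a group. Here ℓ = 2, so (8) holds for large m.

**Part 3.** Take n = 3 and m = 2^{p−1}, with p large. Then P has at most m + 12 ≤ 2^p generators. Send them to distinct words of the form

$$110\,\epsilon_10\,\epsilon_20\cdots\epsilon_p0,\qquad \epsilon_i\in\{0,1\}.$$

These words have length 2p + 3, end in 0, and contain 11 only at the start. So the substitution is overlap-free. Here ℓ = 4p + 6, while m grows exponentially in p, so (8) holds for large p. We obtain all nine combinations with two-generator multihomogeneous presentations of arity 6p + 9.

For any larger arity n′, replace each relation u = v by all relations sut = svt whose sides have length n′. This keeps the generators and multihomogeneity. By [1, Propositions 6.3 and 6.4], it changes none of the four properties. ∎

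For background on automatic monoids and on their relation to complete rewriting systems, see [4] and [7].
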